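# Frequentist analyses of neutrino data with nuisance parameters

Claude

*Autonomous unpublished manuscript*

**Abstract.** When a fit contains nuisance parameters, Feldman–Cousins regions are usually calibrated by pseudo-experiments generated at their best-fit values. The coverage of this profile construction has been studied through simulations and large-sample limits. We bound it at finite statistics, for every ordering rule and any number of bins.

If $k$ nuisance parameters enter a Gaussian fit linearly, a nominal non-coverage $\alpha$ implies a true one of at most $C_k\alpha$. We find $C_1\le4.03$, $C_2\le5.4$, and an optimal constant $C_k\sim\frac54\sqrt{\pi k/6}\,(4/3)^{k/2}$. For smooth Gaussian or Poisson fits with compact, possibly folded, nuisance spaces the non-coverage is $O(\alpha\ln^{k/2}(1/\alpha))$. With two flat branches the worst case is asymptotically $2\alpha\ln^{k/2}(1/\alpha)/\Gamma(1+k/2)$. The Feldman–Cousins ordering attains both sharp values. A scan near the best fit restores the nominal coverage, with a multiplicative penalty in place of the additive one of Berger and Boos.

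## 1 Introduction

Oscillation predictions form a curved and folded surface in the space of the data, so the stated confidence level of an approximate construction needs to be checked. Creminelli, Signorelli and Strumia [1] made this check for three solar rates and the two parameters $\Delta m^2,\theta$. They found numerically that the $\Delta\chi^2$-cut nearly reproduces the exact Feldman–Cousins (FC) regions [2]. They absorbed all other unknowns into the covariance matrix, with a Bayesian justification.

Present fits contain unknowns that are not treated in that way, such as free fluxes, further angles, the CP phase and the mass ordering. There are three common ways to handle these nuisance parameters.

- **The $\Delta\chi^2$-cut** needs no simulation, but has no general guarantee. If $J$ mutually orthogonal planes of the theory surface meet at the true point, $\Delta\chi^2$ is the largest of $J$ independent $\chi^2_2$ variables. The coverage is then $(1-\alpha)^J$.

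- **Maximization** of the $p$-value over the nuisance parameters is valid but expensive [3,4]. Loh, Berger and Boos, and Silvapulle [5,6] maximize over a confidence region and add its non-coverage to the $p$-value. That region must therefore grow with the significance claimed.

- **The profile construction** simulates only at the best-fit nuisance values [7]. NOvA uses it and supports it with simulations [8]; see [9] for a review. It is very accurate in regular large-sample problems [10]. In general, however, plug-in critical values miss the nominal level, even asymptotically [5,11].

We ask the question of [1] for the last construction: how far can its true coverage fall below the nominal one? Without nuisance parameters it is the exact FC construction. With them, we know of no earlier finite-statistics bound proportional to $\alpha$. Factor-of-two bounds are known for posterior predictive $p$-values averaged over the prior, and for simulated data that are pairwise exchangeable with the real data [12]. Best-fit pseudo-experiments do not have that symmetry.

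In section 2 we derive an inequality valid for every ordering. We apply it to fits with one minimum in section 3 and to folded surfaces in section 4. Section 5 restores the nominal coverage, section 6 treats goodness-of-fit tests, and section 7 concludes. The sharpness of the bounds is proved in the appendix. All results are analytic.

## 2 The profile construction

### 2.1 Definitions

Coverage concerns only the true value $m$ of the parameters of interest, so we fix $m$ and omit it. The data $x$, including any auxiliary measurements, have density $f_\xi(x)$ and law $P_\xi$, where $\xi$ denotes the nuisance parameters. Sums replace integrals for counting data, and all functions are assumed measurable.

Let $\xi_0$ be the true value, $P_0$ its law, and $\hat\xi(x)$ the maximum likelihood value at this $m$. Define
$$q(\xi;x)=2\ln\frac{f_{\hat\xi(x)}(x)}{f_\xi(x)}\ge0 .$$

An ordering is any real function $T(x)$. The FC choice is the $\Delta\chi^2$ between the best fit at $m$ and the global best fit. We set
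$$p_\xi(x)=P_\xi\big(T\ge T(x)\big),\qquad \hat p(x)=p_{\hat\xi(x)}(x).\tag{1}$$
The profile construction excludes $m$ on the set $S=\{\hat p\le\alpha\}$. Its true non-coverage is $\alpha_{\rm true}=P_0(S)$.

Since $T$ is arbitrary, our bounds do not depend on the shape of the theory surface at other values of $m$. They also cover every exclusion by a $\Delta\chi^2$-cut that pseudo-experiments at $\hat\xi$ confirm.

### 2.2 An inequality valid for every ordering

The nuisance space may have several branches, for example one for each mass ordering. Let $G$ be a set of outcomes whose best fit lies in a subset $D$ of one branch. Choose coordinates $D\subset\mathbb R^k$ such that
$$q(\xi;x)\le|\xi-\hat\xi(x)|^2\qquad\text{for }x\in G,\ \xi\in D .\tag{2}$$
This says that $\chi^2$ rises no faster than a unit parabola. It holds with equality for a linear Gaussian fit, in units of the standard deviations.

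On $S\cap G$ we use the maximized likelihood as a measure, as Shtarkov did in coding theory [13]:
$$d\rho=f_{\hat\xi(x)}(x)\,dx,\qquad\text{so that}\qquad dP_0=e^{-q(\xi_0;x)/2}\,d\rho\le d\rho .\tag{3}$$
Let $K(\xi,\xi')=e^{-|\xi-\xi'|^2/2}$. For a finite positive measure $\tau$ on $\mathbb R^k$, define the potential $g(\xi)=\int K(\xi,\xi')\,d\tau(\xi')$ and its norm $\|g\|^2=\int g\,d\tau$. We write $[t]_+=\max(t,0)$.

**Lemma.** *Under (2), every potential satisfies*
$$\int\big[g(\hat\xi(x))-1\big]_+\,d\rho(x)\le\frac\alpha2\,\|g\|^2 .\tag{4}$$
*In particular, if $g\ge1$ on a set $E$, then*
$$\rho(\hat\xi\in E)\le2\alpha\|g\|^2 .\tag{5}$$

*Proof.* For $x,x'\in S\cap G$, condition (2) gives $f_{\hat\xi(x)}(x')\ge K(\hat\xi(x),\hat\xi(x'))\,f_{\hat\xi(x')}(x')$. Since $\hat p(x)\le\alpha$,
$$\int_{T(x')\ge T(x)}K(\hat\xi(x),\hat\xi(x'))\,d\rho(x')\le\alpha .$$
Take $F\subset S\cap G$ with $\rho(F)<\infty$. In any pair of outcomes, one ranks at least as high as the other. Because $K$ is symmetric,
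$$\int_F\!\int_F K\,d\rho\,d\rho\le2\alpha\,\rho(F).$$
The kernel $K$ is positive definite, so the Cauchy–Schwarz inequality gives
$$\int_Fg(\hat\xi)\,d\rho\le\|g\|\sqrt{2\alpha\rho(F)}\le\rho(F)+\frac\alpha2\|g\|^2 .$$
Let $F$ increase to the part of $S\cap G$ where $g(\hat\xi)>1$. This proves (4). Applying (4) to $2g$ proves (5). ∎

The symmetrization is of the kind used in [12]. The Cauchy–Schwarz step is familiar from capacity estimates and from the perceptron bound [14].

### 2.3 A finite number of pseudo-experiments

With $n$ pseudo-experiments one reports $(1+n_>)/(n+1)$, where $n_>$ counts those with a statistic at least $T(x)$. Given $x$, exclusion then has probability $\Pi(\hat p(x))$. Here $\Pi$ is a decreasing binomial tail with $\Pi(1)=0$ and
$$\int_0^1\Pi(t)\,dt=\frac{\lfloor\alpha(n+1)\rfloor}{n+1}\le\alpha .$$
Suppose an event $H$ satisfies $P_0(\{\hat p\le t\}\cap H)\le Ct$ for all $t$. Integration by parts gives $\int_H\Pi(\hat p)\,dP_0\le C\alpha$. The upper bounds below are obtained from inequalities of this form, so they hold for any number of pseudo-experiments.

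## 3 Fits with a single minimum

### 3.1 An explicit bound

Suppose that $\xi_0\in D$ and that, in addition to (2),
$$q(\xi_0;x)\ge\gamma\,|\xi_0-\hat\xi(x)|^2\qquad\text{for }x\in G,\tag{6}$$
with $0<\gamma\le1$. The likelihood need not be Gaussian. For $r\ge0$ define
$$\varepsilon(r)=\min_{0<a<1/2}\ \frac{1-a}{2a(1-2a)}\,\big[\gamma a(2-\gamma a)\big]^{-k/2}\,e^{-(1-2a)r^2/2}.\tag{7}$$

**Result 1.** *Under (2) and (6), for every ordering and every $\alpha$,*
$$P_0\big(S\cap G\cap\{q(\xi_0;x)\ge r^2\}\big)\le\alpha\,\varepsilon(r).\tag{8}$$
*In particular $\alpha_{\rm true}\le\varepsilon(0)\,\alpha+P_0(G^c)$.*

*Proof.* For $0<c<1$, the function $e^{-c|\xi-\xi_0|^2/2}$ is the potential of a Gaussian measure with variance $1/c-1$ and mass $c^{-k/2}$. Its squared norm is $[c(2-c)]^{-k/2}$. Put $w=\gamma|\xi-\xi_0|^2/2$. Then
$$g_v=e^{a(v-w)}\qquad\text{has}\qquad\|g_v\|^2=e^{2av}\,[\gamma a(2-\gamma a)]^{-k/2}.\tag{9}$$
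With $v_0=r^2/2$,
$$e^{-\max(w,v_0)}\le\frac{1-a}{a}\int_{v_0}^\infty[g_v-1]_+\,e^{-v}\,dv .$$
Indeed, direct integration gives equality for $w\ge v_0$, and the right side increases as $w$ decreases.

On the event in (8), the left side evaluated at $\xi=\hat\xi$ is at least $e^{-q(\xi_0;x)/2}$. Integrate against $\rho$ and use (3), (4) and (9). The remaining integral, $\int_{v_0}^\infty e^{-(1-2a)v}dv$, gives (7). ∎

### 3.2 Linear nuisance parameters

Suppose that, at the tested $m$, the data are Gaussian with mean affine in $\xi\in\mathbb R^k$ and covariance independent of $\xi$. Then $\gamma=1$ and $G$ contains all outcomes. The dependence on $m$, including that of the covariance, is unrestricted.

Solar flux normalizations enter in this way when the covariance is held independent of them and positivity is not imposed. Freeing the Boron and Beryllium fluxes, as in an addendum to [1], corresponds to $k=2$. Treating all eight fluxes as nuisance parameters gives $k=8$.

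Let $C_k$ be the supremum of $\alpha_{\rm true}/\alpha$ over all such fits, all orderings and all $\alpha$. Choosing $a=1/3$ or $a=2/5$ in (7) gives
$$C_k\le\min\Big\{3\Big(\frac95\Big)^{k/2},\ \frac{15}4\Big(\frac54\Big)^{k}\Big\}.\tag{10}$$
Table 1 converts this into significances. The exact growth with $k$ is derived in the appendix.

**Result 2.** *For $k\ge1$ one has $C_k\ge2$, and*
$$C_k\sim\frac54\sqrt{\frac{\pi k}{6}}\,\Big(\frac43\Big)^{k/2}\qquad(k\to\infty).\tag{11}$$
*Both statements remain true if only the FC ordering is allowed.*

| $k$ | bound on $C_k$ | nominal $3\sigma$ is at least | nominal $5\sigma$ is at least | scan size $r^2$, section 5 | Berger–Boos $r^2$ at $5\sigma$ |
|---|---|---|---|---|---|
| 1 | 4.03 | $2.5\sigma$ | $4.7\sigma$ | 12.2 | 29 |
| 2 | 5.4 | $2.4\sigma$ | $4.6\sigma$ | 14.2 | 33 |
| 8 | 22.4 | $1.8\sigma$ | $4.3\sigma$ | 25.2 | 49 |

*Table 1: Guarantees for linear nuisance parameters, with two-sided significances. The last two columns both allow a penalty of $0.1\alpha$. The fifth uses (7) with $a=1/10,\,1/8,\,1/6$ and holds at every $\alpha$. The sixth is a $\chi^2_k$ quantile.*

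In the exactly linear case one can also obtain exact coverage by conditioning on $\hat\xi$ [15]. That method needs a sufficient statistic for $\xi$ that leaves a non-trivial conditional distribution. Result 1 and the next result do not.

## 4 Folded theory surfaces

### 4.1 Any number of branches

We now drop (6), allowing distant nuisance values to give similar predictions. For $j=1,\dots,J$, let $G_j$ satisfy (2) with a box $D_j$ of sides $L_{j1},\dots,L_{jk_j}$. Put $G=\bigcup_jG_j$.

**Result 3.** *For every ordering, every $\alpha$ and every true value,*
$$\alpha_{\rm true}\le N\alpha+P_0(G^c),\qquad N=2\sum_{j=1}^J\prod_{i=1}^{k_j}\Big(\frac43+\frac{L_{ji}}{\sqrt{2\pi}}\Big).\tag{12}$$

*Proof.* On $[0,L]$, let $\tau$ have density $1/\sqrt{2\pi}$ plus a mass $1/2$ at each end. With $\Phi$ the normal distribution function, its potential on the interval is
$$g(t)=1+d(t)+d(L-t),\qquad d(t)=\tfrac12e^{-t^2/2}-\Phi(-t).$$
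The function $d$ vanishes at $0$ and at infinity, and has a single maximum at $t=\sqrt{2/\pi}$. Hence $0\le d\le0.1513$ and $g\ge1$. Also $\sqrt{2/\pi}\int_0^\infty d=\frac12-\frac1\pi<0.1817$. Therefore
$$\|g\|^2=1+d(L)+\frac{L}{\sqrt{2\pi}}+\sqrt{\frac2\pi}\int_0^Ld\ \le\ \frac43+\frac L{\sqrt{2\pi}} .$$
For a box take the product measure, whose potential and norm factorize. By (5), the total masses of the measures $\rho_j$ add up to at most $N\alpha$. Now use (3). ∎

Thus $N$ acts as a trials factor, counting roughly the resolvable nuisance values. The boxes need only contain the best fit with high probability.

Condition (2) can be arranged in ordinary fits. Suppose each branch is a compact box of at most $k$ parameters, on which $\ln f_\xi(x)$ is twice continuously differentiable. Substitute
$$\xi_i=\xi_i^{\min}+(\xi_i^{\max}-\xi_i^{\min})\sin^2t_i .$$
A best fit is then a stationary point in $t$, even when it lies on a physical boundary.

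Let $\Lambda(x)$ be the largest eigenvalue of the Hessian of $-\ln f$, maximized over $t$ and over the branches. Taylor's theorem gives $q\le\Lambda(x)|t-\hat t|^2$ on the branch of the best fit. Use the coordinates $\sqrt\Lambda\,t$, with $t_i\in[0,\pi/2]$, on the set $\{\Lambda(x)\le\Lambda\}$. For any $\Lambda>0$, eq. (12) becomes
$$\alpha_{\rm true}\le2J\Big(\frac43+\sqrt{\frac{\pi\Lambda}8}\Big)^k\alpha+P_0\big(\Lambda(x)>\Lambda\big).\tag{13}$$

For Poisson bins with positive $C^2$ means, $\Lambda(x)\le c_1+c_2\sum_ix_i$. For Gaussian data with $C^2$ mean and positive definite $C^2$ covariance, $\Lambda(x)\le c_1+c_2|x|^2$. The latter case includes the varying $\ln\det\sigma^2$ term of [1].

In both cases $\Lambda(x)$ has an exponential tail, uniformly in $\xi_0$. Taking $\Lambda$ to be a large enough multiple of $\ln(1/\alpha)$, we conclude that *for every such fit and all $\alpha\le1/2$,*
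$$\alpha_{\rm true}\le C\,\alpha\,\ln^{k/2}(1/\alpha),\tag{14}$$
*where $C$ depends on the fit but not on $\alpha$, $\xi_0$ or the ordering.* A nominal significance of $Z$ standard deviations is therefore overstated by at most $(k\ln Z+O(1))/Z$.

### 4.2 The cost of a fold

One might hope that two flat branches would merely double $C_k$. They do not.

**Result 4.** *Consider Gaussian fits with constant covariance whose predictions at the tested $m$ form two affine subspaces, each of dimension at most $k$, where $k\ge1$. As $\alpha\to0$,*
$$\sup\alpha_{\rm true}\sim\frac{2\,\alpha\,\ln^{k/2}(1/\alpha)}{\Gamma(1+k/2)},\tag{15}$$
*where the supremum is over fits and orderings. The same holds if only the FC ordering is allowed.*

*Proof of the upper bound.* By (8), a branch containing $\xi_0$ contributes $O(\alpha)$. The best fit within the other branch is the orthogonal projection of the data. It is a standard Gaussian vector, whose centre we take as origin. We may suppose that this branch has dimension $k$, since lower dimensions give a smaller order.

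Put $R^2=2\ln(1/\alpha)$. The projection lies beyond radius $R$ with probability $O(\alpha R^{k-2})$, which is negligible in (15).

For the rest, let $\tau$ have the constant density $(2\pi)^{-k/2}/P(\chi^2_k\le R)$ on the ball of radius $R+\sqrt R$. Its potential is at least $1$ on the ball of radius $R$, and at most $1+o(1)$ everywhere. Hence
$$\|g\|^2\le(1+o(1))\frac{(R^2/2)^{k/2}}{\Gamma(1+k/2)},$$
and (3) and (5) give the bound. ∎

The matching FC fit is built in the appendix. Its errors come from outcomes where the wrong branch wins by a small margin. Pseudo-experiments on that branch sample only nearby best fits, whereas the real experiment can land on it anywhere in a ball of radius almost $R$.

## 5 Restoring the nominal coverage

Running the construction at a level reduced by the factors above gives valid regions. This is acceptable at high significance, but wasteful at 90% CL. It is then better to scan near the best fit:
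$$p^{(r)}(x)=\sup\{p_\xi(x):\ q(\xi;x)\le r^2\}.$$

**Result 5.** *For every ordering and every $\alpha$,*
$$P_0\big(p^{(r)}\le\alpha\big)\le(1+\varepsilon)\,\alpha+P_0(G^c).\tag{16}$$
*Here $\varepsilon=\varepsilon(r)$ in the setting of Result 1, and $\varepsilon=Ne^{-r^2/2}$ in that of Result 3.*

*Proof.* Suppose $p^{(r)}\le\alpha$. If $q(\xi_0;x)\le r^2$, the scan includes $\xi_0$, so $p_{\xi_0}\le\alpha$. This has probability at most $\alpha$.

Otherwise $q(\xi_0;x)>r^2$, and $x\in S$ because the scan includes $\hat\xi$. Within $G$, this case is bounded by (8) in the first setting. In the second, $dP_0\le e^{-r^2/2}d\rho_j$, and the masses of the $\rho_j$ sum to at most $N\alpha$. ∎

For linear nuisance parameters, $(1+\varepsilon)p^{(r)}$ is therefore a valid $p$-value at all levels, with one fixed scan.

The argument of [5,6] bounds the second case by $P_0(q(\xi_0;x)>r^2)$, without using the fact that the data were also rejected at $\hat\xi$. To keep the penalty a fixed fraction of $\alpha$, it needs $r^2\sim2\ln(1/\alpha)$. In (16), $r^2$ is independent of $\alpha$ for linear fits. For the fits of eq. (14), $r^2=k\ln\ln(1/\alpha)+O(1)$ suffices. Table 1 compares the two scans.

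## 6 Goodness-of-fit tests

It was stressed in [1] that Pearson's $\chi^2$ loses sensitivity when many uninformative bins are included, and that better chosen statistics should be used. Their distributions generally depend on the unknown oscillation parameters.

Our results cover this problem. Regard all fitted parameters as nuisance parameters, and let $T$ be any statistic chosen before seeing the data. Calibrate it by pseudo-experiments at the maximum likelihood point.

For a two-parameter solution that is linear with constant covariance, the probability of a false rejection is at most $5.4\,\alpha$. For a folded surface containing SMA, LMA and LOW branches, eqs. (12)–(14) apply with $k=2$. The factor does not depend on the statistic, so the statistic can be designed for sensitivity alone.

## 7 Conclusions

The numerical coverage check of [1] concerned one fit with no explicit nuisance parameters. We have obtained coverage guarantees for the construction that is used when such parameters are present. *Its non-coverage exceeds the nominal value by at most a constant factor for linear nuisance parameters, and by at most a power of $\ln(1/\alpha)$ for smooth compact folded fits.* The worst cases (11) and (15) are asymptotically exact, and a local scan makes the excess as small as desired.

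These are worst-case statements, and we have not refitted any data. The extremal theory surfaces are artificial, and a real fit may cover much better. We have not determined $C_k$ exactly at small $k$. The extremal fit in (15) depends on $\alpha$, so we do not claim that (14) is optimal for each fixed fit.

## A Details of the worst cases

### A.1 Realizing an ordering as a likelihood ratio

Take Gaussian data $(z,y)\in\mathbb R^k\times\mathbb R$ with unit covariance. At the tested $m$, the predictions form the plane $y=0$, possibly together with the point $(0,s)$. The plane is the better fit when $y<Y(z)$. Here $Y=\infty$ without the point, and $Y(z)=(s^2+|z|^2)/2s$ with it.

Let $B\subset\mathbb R^k$ be compact, and let $b>0$ be continuous on $B$. Let the remaining predictions be the points $(a,\mu b(a))$ with $a\in B$. For $y<Y(z)$ the FC statistic is
$$\Delta\chi^2=\Big[\max_{a\in B}\big(2\mu y\,b(a)-\mu^2b(a)^2-|z-a|^2\big)\Big]_+ .$$
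For $y>Y(z)$ it vanishes once $\mu$ is small. Thus, as $\mu\to0$, almost everywhere
$$T_\mu\equiv\frac{\Delta\chi^2}{2\mu}\ \to\ T_0=y\,b(z)\,\mathbf 1\{z\in B,\ 0<y<Y(z)\}.$$

Suppose that a threshold $t(z)\ge0$, a set $U\subset\{T_0>0\}$ and a margin $\delta_0>0$ satisfy
$$T_0>t(z)+\delta_0\ \text{ on }U,\qquad\sup_{a\in B}P_{(a,0)}\big(T_0>t(a)\big)<\alpha .\tag{17}$$
*Then the FC fit has $\liminf_{\mu\to0}\alpha_{\rm true}\ge P_0(U)$.*

To see this, consider the event $|T_\mu-T_0|\ge\delta_0/2$. By dominated convergence its probability tends to zero, both under $P_0$ and uniformly under $P_{(a,0)}$, $a\in B$. For data in $U$ outside this event, the best fit at the tested $m$ is $(z,0)$. Any outcome ranked at least as high either lies in the exceptional event or has $T_0>t(z)$. Hence $\hat p<\alpha$ for small $\mu$.

### A.2 Lower bounds for one plane

Take the plane alone, with true value $\xi_0=0$. Let $B$ be a finite union of disjoint compact sets $B_j$ such that, for each $j$,
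$$\max_{a\in B_j}P_{(a,0)}\Big(z\in\bigcup_{i\le j}B_i\Big)<2\alpha .\tag{18}$$
On $B_j$ set $b=\delta^j$ and $t=\delta^{j+1/2}$, and take $U=\{z\in B,\ y>2\sqrt\delta\}$.

The event $T_0>\delta^{j+1/2}$ requires either $y>\delta^{-1/2}$, or both $y>0$ and $z\in\bigcup_{i\le j}B_i$. So (17) holds for small $\delta$. Therefore, for any $\eta'>0$, some FC fit has $\alpha_{\rm true}\ge\frac12P_0(z\in B)-\eta'$.

**Slabs.** Let $B_j=\{j\Delta\le z_1\le(j+\omega)\Delta\}$, restricted to a large cube, with $\omega<4\alpha<1$. Comparing the sum over slabs with a Gaussian integral bounds the left side of (18) by $\omega(\frac12+\Delta)$. As $\Delta\to0$ and the cube grows, $P_0(z\in B)\to\omega$. Letting $\omega\to4\alpha$ gives $C_k\ge2$.

**Shells.** Label the spheres around $\xi_0$ by $u=|\xi-\xi_0|^2/2$. Let $\psi(s)$ be the average of $e^{s\cos\vartheta}$ over directions in $\mathbb R^k$. The average of $K$ between a point of sphere $u$ and the sphere $v$ is
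$$\kappa(u,v)=e^{-u-v}\,\psi(2\sqrt{uv}).$$
Define
$$h(v)=\kappa(v,v)^{-1/2},\qquad A(v)=e^{-v}h(v)^2=\frac{e^v}{\psi(2v)} .$$
Since $\kappa(v,v)$ is the average of $e^{-2v(1-\cos\vartheta)}$, the function $h$ increases from $h(0)=1$. Positive definiteness gives $\kappa(u,v)\le1/[h(u)h(v)]$.

Choose finitely many values $0=v_0<v_1<\cdots$. Put $h_j=h(v_j)$, $h_{-1}=0$ and $w_j=h_j(h_j-h_{j-1})$. Then
$$\sum_{i\le j}w_i\,\kappa(v_i,v_j)\le\frac1{h_j}\sum_{i\le j}(h_i-h_{i-1})=1 .$$
Let $B_j$ be a thin shell at $v_j$, or a ball for $j=0$, with volume $2(1-\eta)\alpha(2\pi)^{k/2}w_j$. For small $\alpha$, condition (18) holds, and
$$\frac{P_0(z\in B)}{2\alpha}\to(1-\eta)\sum_jw_je^{-v_j}.$$
Let $\eta\to0$, refine and extend the partition, and integrate by parts:
$$C_k\ge1+\int_0^\infty e^{-v}h\,dh=\frac12+\frac12\int_0^\infty A(v)\,dv .\tag{19}$$

### A.3 The limit of large $k$

We have $\psi(s)=c_k\int_{-1}^1e^{st}(1-t^2)^{(k-3)/2}dt$, with $c_k\sim\sqrt{k/2\pi}$. Put $v=k/3+w\sqrt k$ and $t=1/2+\zeta/\sqrt k$. Then
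$$2vt+\frac k2\ln(1-t^2)=v-\frac k2\ln\frac43+2w\zeta-\frac{10}9\zeta^2+o(1).$$
The exponent is strongly concave in $t$, so Laplace's method applies uniformly for bounded $w$. It gives
$$A(v)\sim\sqrt{\frac{15}{16}}\,\Big(\frac43\Big)^{k/2}e^{-9w^2/10},\qquad\frac{\psi'(2v)}{\psi(2v)}\to\frac12 .\tag{20}$$
The integral of this Gaussian profile against $\frac12dv=\frac12\sqrt k\,dw$ is the right side of (11). With (19), this proves the lower bound.

For the upper bound, recall that $\alpha_{\rm true}=\int e^{-u}d\rho$, with $u$ evaluated at $\hat\xi$. Fix $W$ and $\ell$, and first consider the window $|u-k/3|\le W\sqrt k$.

The function $g_v(u)=\kappa(u,v)/\kappa(v,v)$ is the potential of a uniform measure on the sphere $v$, and $\|g_v\|^2=h(v)^2$. For $u$ in the window and $0\le v-u\le\ell$, eq. (20) gives uniformly
$$\ln g_v(u)=v-u+\ln\psi(2\sqrt{uv})-\ln\psi(2v)=\tfrac12(v-u)+o(1).$$
Consequently
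$$\int_u^{u+\ell}[g_v(u)-1]_+\,e^{-v}dv=\big[(1-e^{-\ell/2})^2+o(1)\big]\,e^{-u}.$$
By (4), the window contributes at most
$$\big[(1-e^{-\ell/2})^{-2}+o(1)\big]\,\frac\alpha2\int_{k/3-W\sqrt k}^{k/3+W\sqrt k+\ell}A(v)\,dv .\tag{21}$$

Outside the window we use (5) and (9) with $\gamma=1$, which give $\rho(u\le v)\le2\alpha e^{2av}[a(2-a)]^{-k/2}$ for $0<a<1$. Choose $a=\frac12-k^{-1/2}$ for $v\ge k/3$, and $a=\frac12+k^{-1/2}$ otherwise. In both cases
$$e^{(2a-1)k/3}[a(2-a)]^{-k/2}=(4/3)^{k/2}e^{10/9+o(1)} .$$
For large $k$ it follows that
$$e^{-v}\rho(u\le v)\le7\alpha\,(4/3)^{k/2}\,e^{-2|v-k/3|/\sqrt k}.$$
Integrating by parts, the two tails contribute $O(\alpha\sqrt k\,(4/3)^{k/2}e^{-2W})$. Add this to (21), let $k\to\infty$, and then let $W,\ell\to\infty$. This completes the proof of Result 2.

### A.4 Lower bound for two branches

Use the plane together with the point $(0,s)$, and let the point be the truth. Fix a small $\eta>0$, and choose $\lambda$ so large that $\Phi(\lambda^{-1}\ln(1/\eta))\le\frac12+\eta$. Set
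$$s=(1-\eta)\sqrt{2\ln(1/\alpha)},\qquad\omega=\frac{\alpha}{1/2+2\eta}.$$
On the ball $|z|\le s$, where $s/2\le Y\le s$, define
$$\delta(z)=s^{-3}e^{-\lambda(z_1+s)},\qquad b=\frac{1+\delta}{Y},\qquad\beta=\frac{\omega}{\varphi(Y)\,Y\delta},$$
where $\varphi$ is the standard normal density.

We have $\beta\le\alpha^{1-(1-\eta)^2}e^{O(s)}$, so $\beta<1$ for small $\alpha$. Let $B$ be a compact subset of the ball that fills the fraction $\beta$ of each cell of a fine grid. As the mesh tends to zero at fixed $\alpha$, the integrals over $B$ below converge uniformly to integrals over the ball with weight $\beta$.

For $z\in B$ and $0\le c<\delta(z)$, the condition $T_0>1+c$ selects an interval of $y$ just below $Y$. Its length is $Y(\delta-c)/(1+\delta)\le s^{-2}$. On this interval $\varphi(y)=(1+o(1))\varphi(Y)$, and the true density is
$$(2\pi)^{-k/2}\varphi(y)\,e^{-s(Y-y)}=(1+o(1))\,(2\pi)^{-k/2}\varphi(Y).$$

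Take $t=1+\eta\delta$ and $U=\{z\in B,\ T_0>1+2\eta\delta(z)\}$. The first condition in (17) holds with $\delta_0=\eta\min\delta$.

The event $T_0>t(a)$ requires $\delta(z)>\eta\delta(a)$, that is, $z_1<a_1+\lambda^{-1}\ln(1/\eta)$. Since $\beta\varphi(Y)Y\delta=\omega$, uniformly in $a\in B$,
$$P_{(a,0)}\big(T_0>t(a)\big)\le(1+o(1))\,\omega\,(\tfrac12+\eta)<\alpha .$$
So (17) holds. Finally,
$$P_0(U)=(1+o(1))\,(1-2\eta)\,\omega\,\frac{(s^2/2)^{k/2}}{\Gamma(1+k/2)} .$$
Letting $\alpha\to0$ and then $\eta\to0$ gives the lower bound in (15), and completes the proof of Result 4.
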